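\documentclass[journal,12pt,onecolumn]{IEEEtran}

\usepackage{amsthm}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}

\newcommand{\F}{\mathbb F}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The Asymptotic Covering Radius of LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
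\maketitle

\begin{abstract}
Let $q$ be a prime power and let $0<R<1$. We prove that random
low-density parity-check (LDPC) codes approach the sphere-covering bound
as their check weight grows. For every sufficiently large constant $s$,
a length-$n$ code from Gallager's ensemble over $\F_q$ with rate
parameter $R$ and check weight $s$ has, with high probability, covering
radius
\[
\left(H_q^{-1}(1-R)+O\left(\frac{\ln s}{s}\right)\right)n,
\]
where $H_q$ is the $q$-ary entropy function. The corresponding
statement holds for the generalized covering radius of each fixed
order. This carries the theorem of Blinovskii and Levitin from random
linear codes to codes of bounded degrees. We also determine the exact
exponent of the cost of sparsity. Among all linear codes with checks of
weight at most $s$ and relative covering radius at most $\rho$, the least
asymptotic rate exceeds $1-H_q(\rho)$ by $(1-q\rho/(q-1))^{2s}$, up to
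a factor polynomial in $s$.

The classical route from almost-complete to complete covering adds
random generators, each of which squares the uncovered density. A
sparse column cannot do this. We show instead, by hypercontractivity,
that a block of $O(n/s)$ sparse columns has the same effect. The lower
bound follows from an entropy estimate for coset leaders, in which the
coordinates are revealed in order of decreasing degree.
\end{abstract}

\begin{IEEEkeywords}
LDPC codes, covering radius, generalized covering radius,
sphere-covering bound, hypercontractivity, second-moment method
\end{IEEEkeywords}

\section{Introduction}

The covering radius of a code is the largest distance from a point of
the ambient space to the code. For a linear code, it is the least $r$
such that every syndrome is a combination of at most $r$ columns of a
parity-check matrix. It is also the worst-case distortion of the code
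when the code is used for lossy compression. We refer to
\cite{covering-codes} for the general theory.

For an integer $Q\geq2$, write
\[
H_Q(x):=x\log_Q(Q-1)-x\log_Qx-(1-x)\log_Q(1-x),
\]
and let $H_Q^{-1}$ be the inverse of $H_Q$ on $[0,1-1/Q]$. The
sphere-covering bound says that a $q$-ary code of length $n$ and rate $R$
has covering radius at least $H_q^{-1}(1-R)n$. Linear codes meet this
bound asymptotically \cite{goblick,cohen-frankl}, and Blinovskii
\cite{blinovskii} and Levitin \cite{levitin} showed that almost all
linear codes do. Elimelech, Firer, and Schwartz \cite{efs} introduced
the generalized covering radii $R_t(C)$, of which $R_1(C)$ is the usual
one. Li, Shangguan, and Wei \cite{lsw} proved that, for fixed $t$, the
best linear codes of rate $R$ satisfy
\[
R_t(C)=\bigl(H_{q^t}^{-1}(1-R)+o(1)\bigr)n.
\]
These results rely on unrestricted choices of generators and give no
control over the weights of the parity checks.

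Gallager's low-density parity-check (LDPC) codes \cite{gallager} are
defined by random checks of constant weight $s$. When $s$ is large,
they imitate random linear codes in many respects. Gallager showed that
their distance approaches the Gilbert--Varshamov bound. Mosheiff, Resch,
Ron-Zewi, Silas, and Wootters \cite{mrrsw} showed that they inherit every
local property of random linear codes, and hence achieve list-decoding
capacity. A local property is one whose failure is witnessed by
boundedly many codewords. Covering is not of this kind. Doron et al.\
\cite{doron} point this out, and propose the study of properties that,
like covering, require a suitable codeword for every member of a family
of tests.

The average distortion of sparse codes is better understood. Matsunaga
and Yamamoto \cite{matsunaga} attained the binary rate-distortion
function with LDPC codes of column weight $O(\log n)$. Wainwright and
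Martinian \cite{wainwright} attained it with bounded degrees by combining
a sparse generator matrix with a sparse parity-check matrix. Lower
bounds for sparse generator matrices appear in \cite{dimakis}. A bound
on the average distortion, however, allows exponentially many points to
lie much farther from the code. Computing the covering radius of a given
LDPC code is $\Pi_2^{\mathrm P}$-hard \cite{battaglioni}.

This leaves two questions, which to our knowledge have not been
answered. Does Gallager's ensemble approach the sphere-covering bound?
And how close to that bound can any code with checks of weight $s$ come?
We answer the first affirmatively, and determine the exponential order
of the gap in the second.

Our first result concerns the random ensemble, which is defined in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:random}
For every prime power $q$, every integer $t\geq1$, and every
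$R\in(0,1)$, there are constants $K$ and $s_0$ such that the following
holds for each fixed $s\geq s_0$. If $C\leq\F_q^n$ is drawn from
Gallager's ensemble with check weight $s$ and $\lceil(1-R)s\rceil$
layers, then, with probability tending to one as $n\to\infty$,
\[
\left|\frac{R_t(C)}n-H_{q^t}^{-1}(1-R)\right|\leq\frac{K\ln s}{s}.
\]
\end{theorem}

Our second result concerns the best possible code. Let
$\kappa(\rho,q,s)$ be the least asymptotic rate of linear codes over
$\F_q$ that have relative covering radius at most $\rho$ and are defined
by checks of weight at most $s$.

\begin{theorem}\label{thm:extremal}
Let $q$ be a prime power, let $0<\rho<1-1/q$, and put
$\theta:=1-q\rho/(q-1)$. There are constants $c_1,c_2>0$, depending only
on $q$ and $\rho$, such that for all sufficiently large $s$,
\[
c_1s^{-3}\theta^{2s}\leq\kappa(\rho,q,s)-\bigl(1-H_q(\rho)\bigr)
\leq c_2\theta^{2s}.
\]
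\end{theorem}

Thus, as $\delta\to0$, the least check weight that permits a rate within
$\delta$ of the sphere-covering bound is
\[
\frac{\ln(1/\delta)}{2\ln(1/\theta)}+O\bigl(\ln\ln(1/\delta)\bigr).
\]
The quantity $\theta^{2s}$ also appears in Gallager's lower bound on the
gap to capacity of the binary symmetric channel \cite{gallager}; see
\cite{sason} for extensions. That bound uses the independence of the
noise symbols, which is not available for coset leaders.

The proof of Theorem~\ref{thm:random} applies to shapes other than
balls. With $\eps=O(\ln s/s)$, let $\cE\subseteq\F_q^n$ be any set of
size at least $q^{(1-R+2\eps)n}$. Then, with high probability, every
point of $\F_q^n$ is within distance $2\eps n$ of $C+\cE$. This is the
case $t=1$ of Theorem~\ref{thm:shapes}.

\subsection{Proof overview}
Both upper bounds start from a second-moment estimate. It shows that the
permitted errors produce at least an $e^{-\eta n}$ fraction of all
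syndromes, where $\eta$ is small. The difficulty is to reach the
remaining syndromes while keeping the checks sparse.

\paragraph{The Random Case}
We set aside $O(n\ln s/s)$ columns of the parity-check matrix. By
concentration of measure, the other columns leave uncovered a set of
density $e^{-D}$ with $D\geq n/s^2$. We then reveal the reserved
columns. A random walk whose steps are sparse columns behaves, after
$O(n/s)$ steps, like independent noise on the syndrome. Small sets
expand under such noise, and a spectral argument turns this into an
estimate for a single step (Lemma~\ref{lem:round}). Each round
therefore multiplies $D$ by $1+\Omega(s/n)$ on average, until nothing is
left uncovered.

\paragraph{The Extremal Case}
For the lower bound, we compare a random coset leader with independent
noise. Each check is unbiased on the former and has bias at least
$\theta^s$ on the latter. Coordinates of high degree can remove many
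biases at once, so we separate the coordinates into scales according to
their degrees. For the upper bound, we add three entries to each check
of a code from Gallager's ensemble. Two of them raise the covered
fraction to a constant, and the third converts average distance into
worst-case distance.

Section~\ref{sec:prelim} contains the definitions and the standard
inequalities that we use. Section~\ref{sec:common} gives two estimates
needed in both upper bounds. Theorems~\ref{thm:random}
and~\ref{thm:extremal} are proved in Sections~\ref{sec:random}
and~\ref{sec:extremal}, and Section~\ref{sec:conclusion} discusses what
remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$. Vectors are row vectors, and matrices
are set in bold. For a set $I$ of column indices, $\mathbf v_I$ is the
corresponding submatrix of $\mathbf v$, and
$\cE_I:=\{\mathbf e_I:\mathbf e\in\cE\}$. The weight of a matrix is its
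number of nonzero columns, and the distance between two matrices is the
weight of their difference. The set of $t$-row matrices of weight at
most $r$ is $\cB_t(r)$, the number of columns being clear from the
context. For a subspace $V$, the set of $t$-row matrices with all rows
in $V$ is $V^t$. The density of a set is its measure under the uniform
distribution.

Fix a nontrivial additive character $\psi$ of $\F_q$. The bias of a
vector $x$ of length $n$ is
\[
\beta(x):=1-\frac q{q-1}\cdot\frac{\wt(x)}n=\Exp\,\psi(ax_i),
\]
where $i\in[n]$ and $a\in\F_q\setminus\{0\}$ are uniform and independent.

\paragraph{Covering Radii and Optimal Rates}
The two parameters in our theorems are defined as follows.

\begin{definition}
For a linear code $C\leq\F_q^n$, the $t$-th covering radius $R_t(C)$ is
the least $r$ such that $C^t+\cB_t(r)=\F_q^{t\times n}$. We put
\[
\kappa(\rho,q,s):=\liminf_{n\to\infty}\ \min_C\frac{\dim C}n,
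\]
where the minimum is over all $C\leq\F_q^n$ with $R_1(C)\leq\rho n$ that
have a parity-check matrix whose rows have weight at most $s$.
\end{definition}

For $x\leq1-q^{-t}$ we have $|\cB_t(xn)|\leq q^{tnH_{q^t}(x)}$. Comparing
volumes gives the sphere-covering bound
\begin{equation}\label{eq:sphere}
R_t(C)/n\geq H_{q^t}^{-1}(1-\dim C/n).
\end{equation}

\paragraph{Gallager's Ensemble}
We use the $q$-ary form of the ensemble, as in \cite{mrrsw}.

\begin{definition}
Let $d\leq s$, let $s$ divide $n$, and put $m:=n/s$ and $N:=dm$. A layer
is a random $m\times n$ matrix whose row supports form a uniformly random
ordered partition of $[n]$ into sets of size $s$, and whose nonzero
entries are independent and uniform in $\F_q\setminus\{0\}$. Stack $d$
independent layers to obtain $\bH\in\F_q^{N\times n}$. Gallager's
ensemble with check weight $s$ and $d$ layers is the distribution of
$C:=\{x\in\F_q^n:x\bH^\top=0\}$.
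\end{definition}

The rows of $\bH$ are called checks. We always fix a sufficiently large
$s$ first and then let $n\to\infty$. Asymptotic notation in $n$ may
depend on $s$, and ``with high probability'' means with probability
$1-o(1)$.

\paragraph{Concentration and Hypercontractivity}
We use the second-moment method in the following form, which is the
Cauchy--Schwarz inequality. If two independent copies of a random
variable are equal with probability $\Gamma$, then the variable takes at
least $1/\Gamma$ values.

\begin{lemma}\label{lem:blowup}
Let $\cA\subseteq\F_q^{t\times n}$ have density at least $e^{-a}$, and
let $X$ be the distance from a uniformly random matrix to $\cA$. Then
$\Exp X\leq\sqrt{an/2}$, and $\Prob[X\geq\Exp X+u]\leq e^{-2u^2/n}$ for
$u\geq0$.
\end{lemma}

\begin{proof}
Changing one column changes $X$ by at most one. The bounded-differences
inequality \cite{mcdiarmid} bounds each tail at deviation $u$ by
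$e^{-2u^2/n}$. The lower tail with $u=\Exp X$ gives the first claim.
\end{proof}

For $\tau\in[0,1]$, the noise operator on $\F_q^N$ is
$T_\tau f(x):=\Exp f(x+y)$. Here the coordinates of $y$ are independent,
and each is set to zero with probability $\tau$ and is otherwise uniform.
The character $x\mapsto\psi(\langle u,x\rangle)$ is an eigenfunction
with eigenvalue $\tau^{\wt(u)}$. Norms and inner products of functions
refer to the uniform probability measure. The general
hypercontractivity theorem \cite[Ch.~10]{odonnell} states that
\begin{equation}\label{eq:hyper}
\|T_\sigma f\|_2\leq\|f\|_{r/(r-1)}
\quad\text{for $r>2$ and }0\leq\sigma\leq(r-1)^{-1/2}q^{1/r-1/2}.
\end{equation}
We need only its standard consequence, small-set expansion.

\begin{lemma}\label{lem:sse}
If $\cA\subseteq\F_q^N$ has density $\alpha>0$, then
$\langle\ind_\cA,T_\tau\ind_\cA\rangle\leq\alpha^{2-2q\tau}$ for every
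$\tau\in[0,1]$.
\end{lemma}

\begin{proof}
The cases $\tau=0$ and $\tau\geq1/q$ are immediate. Otherwise apply
\eqref{eq:hyper} with $\sigma=\sqrt\tau$ and $r=1+1/(q\tau)$. The inner
product equals $\|T_\sigma\ind_\cA\|_2^2\leq\alpha^{2-2/r}$, and
$1/r\leq q\tau$.
\end{proof}

\section{Two Estimates for Gallager's Ensemble}\label{sec:common}

The two lemmas of this section are versions of estimates in
\cite{gallager,mrrsw}. We prove them in the form that we need. The
first bounds the probability that given vectors satisfy given checks.

\begin{lemma}\label{lem:kernel}
Let $\mathbf v\in\F_q^{j\times n}$, and fix the indices of $N'$ checks.
The probability that every row of $\mathbf v$ satisfies these checks is
at most
\[
(n+1)^{dq^j}\Bigl(q^{-j}\sum_{u\in\F_q^j}\beta(u\mathbf v)^s\Bigr)^{N'}.
\]
\end{lemma}

\begin{proof}
A layer lists the columns of $\mathbf v$ in random order, multiplies them
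by random nonzero scalars, and adds them in consecutive groups of $s$.
The random list is distributed as $n$ independent samples from the
columns of $\mathbf v$, conditioned on having the same empirical
distribution as those columns. The conditioning event has probability at
least $(n+1)^{-q^j}$ \cite[Th.~11.1.4]{cover-thomas}. Without the
conditioning, the groups are independent, and by Fourier inversion each
sums to zero with probability $q^{-j}\sum_u\beta(u\mathbf v)^s$.
Multiplying over the layers proves the lemma.
\end{proof}

\begin{lemma}\label{lem:distance}
For every $\alpha\in(0,1)$ there is $\gamma=\gamma(q,\alpha)>0$ such
that, for all sufficiently large $s$ and all $d\in[\alpha s,s]$, the code
$C$ has minimum distance at least $\gamma n$ with high probability.
\end{lemma}

\begin{proof}
First let $x$ have weight $w$, where $1\leq w\leq n/(16s)$. In one
layer, reveal one at a time the checks containing the positions in the
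support of $x$. If $x$ satisfies the layer, no check contains exactly
one of these positions. So at least $w/2$ of them fall into a check that
has already been seen. Each does so with conditional probability at most
$ws/n$. Hence $x$ satisfies the layer with probability at most
$2^w(ws/n)^{w/2}$. For large $s$, the expected number of codewords of
weight $w$ is therefore at most
\[
\Bigl(\frac{eqn}w\Bigr)^w\Bigl(\frac{4ws}n\Bigr)^{wd/2}
\leq\Bigl(4eqs\cdot4^{2-d/2}\cdot\frac{4ws}n\Bigr)^w
\leq\Bigl(\frac{4ws}n\Bigr)^w.
\]
This is at most $4^{-w}$ and tends to zero for each fixed $w$, so the sum
over $w$ is $o(1)$.

Now choose $\gamma\leq1/4$ with $H_q(\gamma)\ln q<\alpha/40$. If
$n/(16s)\leq\wt(x)\leq\gamma n$, then $0\leq\beta(x)^s\leq e^{-1/16}$.
By Lemma~\ref{lem:kernel},
\[
\Prob[x\in C]\leq n^{O(1)}\Bigl(\frac{1+e^{-1/16}}2\Bigr)^N
\leq n^{O(1)}e^{-\alpha n/40}.
\]
There are at most $q^{H_q(\gamma)n}$ such vectors, and a union bound
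completes the proof.
\end{proof}

\section{The Random Case}\label{sec:random}

Fix $q$, $t$, and $R$, and let $d=\lceil(1-R)s\rceil$. Throughout this
section, $s$ is large in terms of $q$, $t$, and $R$, and
\begin{equation}\label{eq:parameters}
k_0:=2\lceil2\ln(4q)\rceil,\qquad k:=k_0m,\qquad
\eps:=\frac{200\,tk_0\ln s}{s}.
\end{equation}
Let $J$ consist of the last $\lceil\eps n\rceil$ elements of $[n]$, and
put $I:=[n]\setminus J$. For large $n$,
\begin{equation}\label{eq:budget}
N+|J|\leq(1-R+2\eps)n.
\end{equation}

\subsection{Spread Families and the Obstruction to Squaring}

We prove a covering theorem for every family of errors whose linear
images are sufficiently diffuse.

\begin{definition}
A nonempty family $\cE\subseteq\F_q^{t\times n}$ is $h$-spread if a
uniformly random $\mathbf e\in\cE$ satisfies
\[
\Prob[\mathbf B\mathbf e=\mathbf y]\leq q^{-jhn}
\]
for all $j\in[t]$, all $\mathbf B\in\F_q^{j\times t}$ of rank $j$, and
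all $\mathbf y\in\F_q^{j\times n}$.
\end{definition}

For $t=1$, this says only that $|\cE|\geq q^{hn}$.

\begin{theorem}\label{thm:shapes}
If $\cE\subseteq\F_q^{t\times n}$ is $(1-R+2\eps)$-spread, then
\[
C^t+\cE+\cB_t(2\eps n)=\F_q^{t\times n}
\]
with probability $1-o(1)$, uniformly in $\cE$.
\end{theorem}

For unrestricted linear codes, such statements are proved by squaring the
uncovered density \cite{goblick,cohen-frankl,blinovskii}. A version that
adds $t$ generators at a time is used in \cite{efs,lsw}. In terms of
syndromes, a new column $y$ replaces the uncovered set $\cU$ by a subset
of $\cU\cap(\cU+y)$. If $y$ is uniform, the expected density of this
intersection is the square of the density of $\cU$.

This fails for a sparse column. Suppose that $\cU$ consists of the
syndromes that vanish on a fixed fraction $\delta$ of the checks in each
layer. Its density is exponentially small, yet a column of $\bH$
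satisfies $\cU+y=\cU$ with the constant probability $(1-\delta)^d$. We
therefore use linearly many columns. These are the columns in $J$.

\subsection{The Columns in $I$ Cover Almost Everything}

Let $V_0\leq\F_q^N$ be spanned by the transposed columns of $\bH_I$. Put
\[
\cA_0:=\bigl(\cE_I+\cB_t(2n/s)\bigr)\bH_I^\top,\qquad
\cU_0:=V_0^t\setminus\cA_0.
\]

\begin{proposition}\label{prop:almost}
If $\cE$ is $(1-R+2\eps)$-spread, then with high probability
\[
\dim V_0\geq N-2n/s^4
\qquad\text{and}\qquad
|\cU_0|\leq e^{-n/s^2}|V_0|^t.
\]
\end{proposition}

\begin{proof}
Let $\mathbf e,\mathbf e'\in\cE$ be uniform and independent. Let
$\mathbf v$ agree with $\mathbf e-\mathbf e'$ on $I$ and vanish on $J$.
If $\mathbf B\in\F_q^{j\times t}$ has rank $j$, then
\eqref{eq:budget} shows that $\mathbf B\mathbf e_I$ takes each value with
probability at most $q^{j|J|-j(1-R+2\eps)n}\leq q^{-jN}$. A matrix of
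rank $t-j$ is annihilated by some such $\mathbf B$. Hence
\begin{equation}\label{eq:rank}
\Prob[\rank\mathbf v=t-j]\leq q^{t^2}q^{-jN}\qquad(0\leq j\leq t).
\end{equation}

Let $\mathcal G$ be the event that $C$ has minimum distance at least
$\eps n$. It holds with high probability by Lemma~\ref{lem:distance}.
Fix a value of $\mathbf v$ of rank $t-j$. The events $\mathcal G$ and
$\mathbf v\in C^t$ can occur together only if each nonzero vector $x$ in
the row space of $\mathbf v$ has weight at least $\eps n$. Such a vector
vanishes on $J$, so its weight is also at most $(1-\eps)n$. Thus
$|\beta(x)|\leq1-\eps$ and $|\beta(x)|^s\leq s^{-5}$.
Lemma~\ref{lem:kernel}, applied to a basis of the row space, gives
\begin{equation}\label{eq:contain}
\Prob_\bH[\mathcal G\text{ and }\mathbf v\in C^t]
\leq n^{O(1)}q^{-(t-j)N}\exp(q^tn/s^5).
\end{equation}

Put $\Gamma:=\Prob_{\mathbf e,\mathbf e'}[\mathbf v\in C^t]$. By
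\eqref{eq:rank} and \eqref{eq:contain},
\[
\Exp_\bH[\Gamma\ind_{\mathcal G}]\leq n^{O(1)}q^{-tN}\exp(q^tn/s^5).
\]
Since $s>q^t$, Markov's inequality shows that
$\Gamma\leq q^{-tN}e^{n/s^4}$ with high probability. In that case
\[
|\cE_I\bH_I^\top|\geq1/\Gamma\geq q^{tN}e^{-n/s^4}.
\]
This set lies in $V_0^t$, which proves the bound on $\dim V_0$.

The map $\mathbf x\mapsto\mathbf x\bH_I^\top$ is linear and onto $V_0^t$.
So the preimage of $\cE_I\bH_I^\top$ has density at least $e^{-n/s^4}$.
By Lemma~\ref{lem:blowup}, all but an $e^{-2n/s^2}$ fraction of the
matrices $\mathbf x$ are within distance $2n/s$ of this preimage. Their
images lie in $\cA_0$, which proves the bound on $|\cU_0|$.
\end{proof}

\subsection{The Effect of a Few Sparse Columns}

Suppose that all but the last $n'$ columns of $\bH$ have been revealed.
For a check $a$, let $r_a$ be the number of its nonzero entries that are
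still hidden, and put $p_a:=r_a/n'$. These numbers sum to one in each
layer. The next column chooses one check in each layer, independently
and with probabilities $p_a$, and places a uniform nonzero entry there.
We call $a$ \emph{scarce} if $p_a<1/(4m)$.

\begin{lemma}\label{lem:round}
Condition on all but the last $n'\geq\eps n/2$ columns, and suppose that
at most $n/s^3$ checks are scarce. Let $\cU\subseteq\F_q^{t\times N}$ be
a nonempty set of density at most $e^{-D}$, where $D\geq n/s^2$. Let the
rows of $\mathbf y$ be the next $t$ columns of $\bH$, transposed. Then,
for all sufficiently large $n$,
\[
\Exp\,|\cU\cap(\cU+\mathbf y)|\leq e^{-D/(4k)}|\cU|.
\]
\end{lemma}

\begin{proof}
Let $\mathbf y'$ have $t$ independent rows, each distributed as the first
row of $\mathbf y$. For every matrix $\mathbf u$,
\begin{equation}\label{eq:replacement}
\Prob[\mathbf y=\mathbf u]
\leq\Bigl(\frac{n'}{n'-t}\Bigr)^{td}\Prob[\mathbf y'=\mathbf u]
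=\bigl(1+O(1/n)\bigr)\Prob[\mathbf y'=\mathbf u].
\end{equation}
Define $Tf(\mathbf x):=\Exp f(\mathbf x+\mathbf y')$ and
\[
\lambda:=\frac{\Exp\,|\cU\cap(\cU+\mathbf y')|}{|\cU|}
=\frac{\langle\ind_\cU,T\ind_\cU\rangle}{\|\ind_\cU\|_2^2}.
\]
The operator $T$ is self-adjoint, because $\mathbf y'$ and $-\mathbf y'$
have the same law. Let $\Pi$ denote multiplication by $\ind_\cU$. Since
$k$ is even, the spectral theorem and Jensen's inequality give
\begin{equation}\label{eq:power}
\lambda^k\|\ind_\cU\|_2^2
\leq\langle\ind_\cU,(\Pi T\Pi)^k\ind_\cU\rangle
\leq\langle\ind_\cU,T^k\ind_\cU\rangle,
\end{equation}
where the second inequality holds because $T$ has nonnegative entries.

Divide the $tN$ coordinates into $td$ blocks, one for each row and layer.
The operator $T^k$ adds $k$ independent vectors of weight one in each
block. Let $\widetilde T$ add instead a Poisson number of them, with mean
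$k$, independently in each block. A Poisson variable of mean $k$ equals
$k$ with probability at least $1/(e\sqrt k)$. Hence, entrywise,
\begin{equation}\label{eq:poisson}
T^k\leq(e\sqrt k)^{td}\,\widetilde T.
\end{equation}
Under $\widetilde T$, the coordinates are perturbed independently. A
coordinate belonging to check $a$ receives a Poisson number of uniform
nonzero summands, with mean $kp_a$. Thus $\widetilde T$ is a tensor
product of one-coordinate noise operators with parameters
\[
\tau_a=\exp\Bigl(-\frac q{q-1}\,kp_a\Bigr)\in(0,1].
\]
If $a$ is not scarce, then $\tau_a\leq e^{-k_0/4}\leq1/(4q)$.

Raise $\tau_a$ to $1$ for the scarce checks and to $1/(4q)$ for the
others. This does not decrease any Fourier eigenvalue, and so does not
decrease the quadratic form. For a value $z$ of the scarce coordinates,
let $\alpha_z$ be the density of the corresponding section of $\cU$.
There are at most $tn/s^3$ scarce coordinates, so
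$\alpha_z\leq q^{tn/s^3}e^{-D}\leq e^{-3D/4}$. Applying
Lemma~\ref{lem:sse} to each section gives
\[
\langle\ind_\cU,\widetilde T\ind_\cU\rangle
\leq\Exp_z\,\alpha_z^{3/2}\leq e^{-3D/8}\|\ind_\cU\|_2^2.
\]
By \eqref{eq:power} and \eqref{eq:poisson},
$\lambda^k\leq n^{O(1)}e^{-3D/8}$. Since $k=O(n)$, the factor in
\eqref{eq:replacement} remains bounded when raised to the power $k$.
Therefore
\[
\Bigl(\frac{\Exp\,|\cU\cap(\cU+\mathbf y)|}{|\cU|}\Bigr)^k
\leq n^{O(1)}e^{-3D/8}\leq e^{-D/4}.\qedhere
\]
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
After revealing $\bH_I$, we run $M:=\lfloor|J|/(2t)\rfloor$ rounds,
numbered $0,\ldots,M-1$. Round $j$ reveals the next $t$ columns. Their
transposes are the rows of a matrix $\mathbf y_j$ with row space $W_j$.
Put
\[
V_{j+1}:=V_j+W_j,\qquad\cA_{j+1}:=\cA_j+W_j^t,\qquad
\cU_{j+1}:=V_{j+1}^t\setminus\cA_{j+1}.
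\]
Let $D_j:=\ln(|V_j|^t/|\cU_j|)$, with $D_j=\infty$ if $\cU_j$ is empty.
We show that $\cU_M$ is empty with high probability.

We begin with two deterministic facts. Choose a subspace $W\leq W_j$ with
$V_{j+1}=V_j\oplus W$. Then $|\cA_{j+1}|\geq|\cA_j||W|^t$, so
$D_{j+1}\geq D_j$ in every round. If $V_{j+1}=V_j$, then
$\mathbf y_j\in V_j^t$, and $\cA_{j+1}$ contains both $\cA_j$ and
$\cA_j+\mathbf y_j$. In that case
\begin{equation}\label{eq:intersect}
\cU_{j+1}\subseteq\cU_j\cap(\cU_j+\mathbf y_j).
\end{equation}

Next we bound the number of scarce checks. At least $|J|/2$ columns are
never revealed. The number of nonzero entries of a given check in these
columns is hypergeometric, with mean at least $|J|/(2m)\geq\eps s/2$.
The Chernoff bound applies to it \cite{hoeffding}, so it is below
$|J|/(4m)$ with probability at most $e^{-\eps s/16}\leq s^{-4}$. Only
checks for which this happens can be scarce in any round. Their expected
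number is at most $n/s^4$, and exchanging two positions within a layer
changes their number by at most two. By Azuma's inequality
\cite{mcdiarmid}, there are at most $n/s^3$ of them with high
probability.

Call round $j$ \emph{active} if $n/s^2\leq D_j<\infty$ and at most
$n/s^3$ checks are scarce at its start. This is determined by the
columns revealed earlier. In an active round, put
\[
\xi_j:=\frac{|\cU_j\cap(\cU_j+\mathbf y_j)|}{|\cU_j|},\qquad
x_j:=\frac{D_j}{4k},\qquad
g_j:=\frac{\min\{\ln(1/\xi_j),\,1+x_j\}}{x_j}.
\]
In any other round, put $g_j:=1$. In an active round
$x_j\geq1/(4k_0s)$, so $0\leq g_j\leq5k_0s$ in all cases.

We claim that the conditional mean of $g_j$, given the earlier columns, is
at least $1/2$. Consider an active round, and write $u:=e^{-x_j/2}$ and
$v:=u^2/e$. Lemma~\ref{lem:round} gives $\Exp\xi_j\leq u^2$. Since
$\max\{\xi_j,v\}\leq v+(1-v)\xi_j$, we obtain
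\[
\Exp\,e^{-x_jg_j}=\Exp\max\{\xi_j,v\}\leq1-(1-v)(1-u^2)\leq u.
\]
The last inequality follows from $(1-v)(1+u)\geq1$, which holds because
$u(1+u)\leq e$. Jensen's inequality now proves the claim. By Azuma's
inequality, with high probability,
\begin{equation}\label{eq:gain}
\sum_{j<M}g_j\geq M/3.
\end{equation}

Assume \eqref{eq:gain}, the bound on the scarce checks, and the
conclusions of Proposition~\ref{prop:almost}. Suppose that $\cU_M$ is
nonempty. Then every round is active. At most $2n/s^4$ rounds increase
the dimension of $V_j$, and these contribute at most
$10k_0n/s^3\leq M/12$ to \eqref{eq:gain}. In each of the other rounds,
\eqref{eq:intersect} gives, for large $n$,
\[
D_{j+1}\geq D_j+x_jg_j=D_j\Bigl(1+\frac{g_j}{4k}\Bigr)
\geq D_j\exp\Bigl(\frac{g_j}{8k}\Bigr).
\]
Using \eqref{eq:parameters}, we conclude that
\[
D_M\geq D_0\exp\Bigl(\frac M{32k}\Bigr)\geq\frac n{s^2}\cdot s^3
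>tn\ln q.
\]
This is impossible, since $|\cU_M|\geq1$ and $|V_M|\leq q^n$. Hence
$\cA_M=V_M^t$.

Finally, let $\mathbf x\in\F_q^{t\times n}$. Since
$\mathbf x_I\bH_I^\top\in V_M^t$, there are $\mathbf e\in\cE$,
$\mathbf b\in\cB_t(2n/s)$, and a matrix $\mathbf z$ such that
\[
\mathbf x_I\bH_I^\top=(\mathbf e_I+\mathbf b)\bH_I^\top
+\mathbf z\bH_J^\top.
\]
Then $\mathbf c:=(\mathbf x_I-\mathbf e_I-\mathbf b,\,-\mathbf z)$ lies
in $C^t$, and $\mathbf x-\mathbf c-\mathbf e$ has weight at most
$2n/s+|J|\leq2\eps n$.
\end{proof}

It remains to find a spread family inside a ball. For this we use the
balanced type class of Li, Shangguan, and Wei and their marginal-entropy
bound \cite[Sec.~III]{lsw}. We recall the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $\rho':=H_{q^t}^{-1}(1-R+3\eps)$. Let $\cE$ consist of the matrices
in which every nonzero vector of $\F_q^t$ appears as a column exactly
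$\lfloor\rho'n/(q^t-1)\rfloor$ times. Their common relative weight
$\rho_n$ is at most $\rho'$ and tends to $\rho'$.

Let $X$ be a uniformly chosen column of such a matrix. Its entropy in
base $q$ is $tH_{q^t}(\rho_n)$, and its law is invariant under invertible
linear maps. If $\mathbf B\in\F_q^{j\times t}$ has rank $j$, then
$\mathbf BX$ is therefore distributed as any $j$ coordinates of $X$.
Shearer's inequality, applied to all $j$-subsets of $[t]$, shows that
$\mathbf BX$ has entropy at least $jH_{q^t}(\rho_n)$. For uniform
$\mathbf e\in\cE$, the matrix $\mathbf B\mathbf e$ is uniform on the type
class of the law of $\mathbf BX$. By \cite[Th.~11.1.3]{cover-thomas},
this class has size at least
\[
(n+1)^{-q^t}q^{jnH_{q^t}(\rho_n)}\geq q^{j(1-R+2\eps)n}
\]
for large $n$. Thus $\cE$ is $(1-R+2\eps)$-spread.

Theorem~\ref{thm:shapes} now bounds $R_t(C)$ from above.
Proposition~\ref{prop:almost} gives $\dim C\leq(R+2/s^4)n$, so
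\eqref{eq:sphere} bounds it from below. With high probability,
\[
H_{q^t}^{-1}(1-R-2/s^4)\leq\frac{R_t(C)}n
\leq H_{q^t}^{-1}(1-R+3\eps)+2\eps.
\]
The theorem follows because $H_{q^t}^{-1}$ is Lipschitz near $1-R$.
\end{proof}

\section{The Extremal Case}\label{sec:extremal}

Fix $q$, $\rho$, and $\theta$ as in Theorem~\ref{thm:extremal}, and put
$h:=H_q(\rho)$. Let $P$ be the distribution on $\F_q$ that gives mass
$1-\rho$ to zero and mass $\rho/(q-1)$ to each other element. If
$z\sim P$ and $a\neq0$, then $\Exp\,\psi(az)=\theta$.

\subsection{The Entropy of a Coset Leader}

The lower bound holds at every length and makes no assumption on the
column weights. In this subsection, divergence and mutual information
are measured in nats. We use Pinsker's inequality in the form
$\|\mu-\nu\|_1^2\leq2D(\mu\|\nu)$, where $\|\cdot\|_1$ is the sum of
absolute values.

\begin{proposition}\label{prop:lower}
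There is $c_1=c_1(q,\rho)>0$ such that the following holds for all
sufficiently large $s$ and all $n$. If $C\leq\F_q^n$ is defined by
checks of weight at most $s$ and $R_1(C)\leq\rho n$, then
\[
\dim C\geq(1-h+c_1s^{-3}\theta^{2s})n.
\]
\end{proposition}

\begin{proof}
Let $N:=n-\dim C$ and $\delta:=h-N/n$. We may assume that $N\geq hn/2$.
Choose linearly independent checks $a_1,\ldots,a_N$ with supports
$S_1,\ldots,S_N$ of size at most $s$. Let $d_i$ be the number of these
supports that contain $i$. Order the coordinates so that
$d_1\geq\cdots\geq d_n$. Then $d_i\leq sn/i$.

Choose a vector of minimum weight in each coset of $C$, and let $Z$ be
uniform on these $q^N$ vectors. Since $\wt(Z)\leq\rho n$, we have
$P^n(Z)\geq q^{-hn}$. Let $\Delta_i$ be the expected divergence of the
conditional law of $Z_i$, given $Z_1,\ldots,Z_{i-1}$, from $P$. The chain
rule gives
\begin{equation}\label{eq:divergence}
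\sum_{i=1}^n\Delta_i=D\bigl(\operatorname{law}(Z)\,\|\,P^n\bigr)
\leq\delta n\ln q.
\end{equation}

For $0\leq r\leq2s$, let $I_r:=\{i\in[n]:i\leq\theta^{2r}n\}$. For
$i\notin I_{2s}$, let $r(i)$ be the index $r$ with
$i\in I_r\setminus I_{r+1}$. Then
\begin{equation}\label{eq:degree}
d_i\theta^{2r(i)}\leq s\theta^{-2}.
\end{equation}
Define
\[
u_{j,r}:=\Exp\,\bigl|\Exp[\psi(\langle a_j,Z\rangle)\mid Z_{I_r}]\bigr|,
\qquad w_{j,r}:=\theta^{|S_j\setminus I_r|}\geq\theta^s.
\]
These two quantities would be equal if $Z$ had law $P^n$. The values
$\langle a_j,Z\rangle$ are independent and uniform. Their mutual
informations with $Z_{I_r}$ therefore sum to at most $|I_r|\ln q$, and
Pinsker's inequality gives
\begin{equation}\label{eq:u}
\sum_{j=1}^Nu_{j,r}^2\leq2\theta^{2r}n\ln q.
\end{equation}

We next compare $w_{j,r}$ with $u_{j,r}$. Write
$S_j\setminus I_r=\{i_1<\cdots<i_\ell\}$ and
$\phi_p:=\psi(a_{j,i_p}Z_{i_p})$. Then
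\[
\phi_1\cdots\phi_\ell-\theta^\ell
=\sum_{p=1}^\ell\theta^{\ell-p}\phi_1\cdots\phi_{p-1}(\phi_p-\theta).
\]
By Pinsker's inequality,
$\Exp\,|\Exp[\phi_p\mid Z_1,\ldots,Z_{i_p-1}]-\theta|
\leq\sqrt{2\Delta_{i_p}}$. Every element of $S_j\setminus I_{r(i_p)}$
exceeds $i_p$, so $\theta^{\ell-p}\leq w_{j,r(i_p)}$. Take conditional
expectations given $Z_{I_r}$ in the identity, then absolute values, and
then expectations. This yields
\begin{equation}\label{eq:recursion}
w_{j,r}\leq u_{j,r}
+\sum_{i\in S_j\setminus I_r}w_{j,r(i)}\sqrt{2\Delta_i}.
\end{equation}
Each index $i$ in this sum has $r(i)<r$.

Put
\[
\Lambda_j:=\Bigl(\sum_{r=0}^{2s}\theta^{-2r}u_{j,r}^2\Bigr)^{1/2},
\qquad
E_j:=\sum_{i\in S_j\setminus I_{2s}}\theta^{r(i)}\sqrt{2\Delta_i}.
\]
By \eqref{eq:u}, $\sum_j\Lambda_j^2\leq2(2s+1)n\ln q$. By the
Cauchy--Schwarz inequality, \eqref{eq:degree}, and
\eqref{eq:divergence}, $\sum_jE_j^2\leq2s^2\theta^{-2}\delta n\ln q$.
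For some $j$, both $\Lambda_j^2$ and $E_j^2$ are at most three times
their averages. Since $N\geq hn/2$, this $j$ satisfies
\[
\Lambda_j^2\leq K_1s,\qquad E_j^2\leq K_1s^2\delta,
\]
where $K_1$ depends only on $q$ and $\rho$.

Suppose that $4\Lambda_jE_j\leq\theta^s$. We show by induction on $r$
that $w_{j,r}\leq2\Lambda_j\theta^r$. If this holds for all smaller
indices, then \eqref{eq:recursion} gives
\[
w_{j,r}\leq\Lambda_j\theta^r+2\Lambda_jE_j
\leq\Lambda_j\theta^r+\theta^s/2\leq\Lambda_j\theta^r+w_{j,r}/2,
\]
as required. Taking $r=2s$, we get
$\theta^s\leq2\sqrt{K_1s}\,\theta^{2s}$, which is false for large $s$.
Hence $4\Lambda_jE_j>\theta^s$, and so
$\delta\geq\theta^{2s}/(16K_1^2s^3)$.
\end{proof}

\subsection{A Matching Construction}

Put $s':=s-3$ and $\eta:=3q\theta^{2s'}$. We first construct a code with
small average distance. Applying Lemma~\ref{lem:blowup} directly to a
set of density $e^{-\eta n}$ would cost $\sqrt\eta$ in relative radius,
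and so would halve the exponent. We avoid this by appending a small
number of columns of high weight.

\begin{proposition}\label{prop:average}
Let $s$ be sufficiently large, and let $n$ be a sufficiently large
multiple of $s'$. Put $N:=\lfloor hn\rfloor$ and
$n_1:=\lceil8q\eta n\rceil$. There is a matrix
$\bH'\in\F_q^{N\times(n+n_1)}$ of rank $N$, with rows of weight at most
$s-1$, such that the minimum weight of a vector with a uniformly random
syndrome has mean at most $\rho n+2n_1$.
\end{proposition}

\begin{proof}
Let $\bH$ consist of the first $N$ checks of Gallager's ensemble with
check weight $s'$ and $d=\lceil hs'\rceil$ layers. It contains the first
$d-1$ layers in full. By Lemma~\ref{lem:distance}, there is
$\gamma=\gamma(q,\rho)>0$ such that the event $\mathcal G$ that its code
has distance at least $\gamma n$ holds with high probability.

Let $\mathcal S$ be the set of vectors of weight $\lfloor\rho n\rfloor$.
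Let $z,z'\in\mathcal S$ be uniform and independent, and put $v:=z-z'$.
Then $\Prob[v=0]\leq n^{O(1)}q^{-N}$. Since $\wt(v)\leq2\rho n$, we have
$\beta(v)\geq2\theta-1$. Hence $\wt(v)\geq\gamma n$ implies
\[
|\beta(v)|\leq b:=\max\{1-\gamma,\,1-2\theta\}<1.
\]
If $z$ and $z'$ had law $P^n$, then $\beta(v)$ would be an average of $n$
independent variables in $[-1,1]$ with mean $\theta^2$. Conditioning on
the weights of $z$ and $z'$ costs a polynomial factor. So Hoeffding's
inequality gives
\[
\Prob\bigl[|\beta(v)-\theta^2|>\theta^2/s\bigr]
\leq n^{O(1)}\exp\bigl(-\theta^4n/(2s^2)\bigr).
\]
Outside this event, $|\beta(v)|^{s'}\leq e\theta^{2s'}$. Put
$\Gamma:=\Prob_{z,z'}[v\bH^\top=0]$. Lemma~\ref{lem:kernel} with $j=1$
gives
\[
\Exp_\bH[\Gamma\ind_{\mathcal G}]\leq n^{O(1)}q^{-N}
\left(1+\exp\bigl(eq\theta^{2s'}n\bigr)
+\exp\Bigl(qb^{s'}n-\frac{\theta^4n}{2s^2}\Bigr)\right).
\]
The last exponent is negative for large $s$. We may therefore fix $\bH$
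with $\Gamma\leq q^{-N}e^{\eta n}$. The set
$\cA:=\mathcal S\bH^\top$ then has density $\alpha\geq e^{-\eta n}$.

Let $\mathbf G\in\F_q^{N\times n_1}$ have independent rows, each the sum
of two independent uniform vectors of weight one. For fixed
$y\in\F_q^{n_1}$, the coordinates of $y\mathbf G^\top$ are independent,
and all their nontrivial Fourier coefficients equal $\beta(y)^2$. Thus
adding $y\mathbf G^\top$ acts as the operator $T_{\beta(y)^2}$. Now take
$\sigma\in\cA$ and $y\in\F_q^{n_1}$ uniformly and independently. Let
$\Gamma'$ be the probability, given $\mathbf G$, that two independent
copies of $\sigma+y\mathbf G^\top$ agree. Lemma~\ref{lem:sse} gives
\[
\Exp_{\mathbf G}\Gamma'
=q^{-N}\alpha^{-2}\,\Exp_y\langle\ind_\cA,T_{\beta(y)^2}\ind_\cA\rangle
\leq q^{-N}\,\Exp_y\exp\bigl(n_1\beta(y)^2/4\bigr).
\]
Here $\beta(y)$ is an average of $n_1$ independent centered variables in
$[-1,1]$. With $g$ a standard Gaussian, Hoeffding's lemma shows that
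\[
\Exp_y\exp\bigl(n_1\beta(y)^2/4\bigr)
=\Exp_g\Exp_y\exp\bigl(g\sqrt{n_1/2}\,\beta(y)\bigr)
\leq\Exp_g\,e^{g^2/4}=\sqrt2.
\]

Fix $\mathbf G$ with $\Gamma'\leq\sqrt2\,q^{-N}$, and put
$\bH':=[\,\bH\mid\mathbf G\,]$. Its rows have weight at most
$s'+2=s-1$. More than half of all syndromes come from vectors of weight
at most $\rho n+n_1$. In particular, $\bH'$ has rank $N$, and more than
half of $\F_q^{n+n_1}$ lies within distance $\rho n+n_1$ of its code. By
Lemma~\ref{lem:blowup}, the mean distance to the code is at most
$\rho n+n_1+\sqrt{n+n_1}\leq\rho n+2n_1$.
\end{proof}

The last step is a sparse form of the extended direct sum of Graham and
Sloane \cite{graham-sloane}, in which many blocks share one coset.

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound,
fix $n\geq1/\eta$ and $\bH'$ as in Proposition~\ref{prop:average}, and
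put $r:=\rho n+2n_1$. For $L\geq1$, define
\[
C_L:=\bigl\{(x_1,\ldots,x_L,y)\in(\F_q^{n+n_1})^L\times\F_q^N:
x_i(\bH')^\top=y\text{ for all }i\in[L]\bigr\}.
\]
This code has codimension $LN$ and is defined by checks of weight at most
$s$.

Let $(u_1,\ldots,u_L,u)$ be any point, and choose $y\in\F_q^N$ uniformly.
Each syndrome $u_i(\bH')^\top-y$ is uniform. So the expected distance
from $u_i$ to $\{x:x(\bH')^\top=y\}$ is at most $r$. For some $y$, these
$L$ distances sum to at most $Lr$. Hence $R_1(C_L)\leq Lr+N$.

Given a large length $\nu$, take $L:=\lfloor(\rho\nu-N)/r\rfloor$. Since
$r/\rho\geq n+n_1$, the length of $C_L$ is at most $\nu$. Extend $C_L$
to length $\nu$ by coordinates that appear in no check. The resulting
code has covering radius at most $\rho\nu$. Letting $\nu\to\infty$, we
obtain
\[
\kappa(\rho,q,s)\leq1-\frac{\rho N}r
=1-\frac N{n+2n_1/\rho}\leq1-h+\frac1n+\frac{2n_1}{\rho n}.
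\]
Since $1/n\leq\eta$ and $n_1\leq9q\eta n$, the last two terms sum to at
most $(1+18q/\rho)\eta$. This is $c_2\theta^{2s}$ for a constant
$c_2=c_2(q,\rho)$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that, over every finite field, Gallager's ensemble
approaches the sphere-covering bound for every fixed order of the
covering radius. We have also shown that the least loss in rate caused by
checks of weight $s$ is $\theta^{2s}$, up to a factor polynomial in $s$.

The error term in Theorem~\ref{thm:random} is much larger than the
optimal loss in Theorem~\ref{thm:extremal}, and we do not claim that it
is sharp. In both upper bounds, the final step uses a set of columns
that meets nearly every check. In a regular ensemble, such a set contains
at least about a $1/s$ fraction of the columns. The construction of
Section~\ref{sec:extremal} escapes this constraint through its columns of
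high weight.

It remains open whether the regular ensemble itself has a gap that is
exponentially small in $s$, and what its exact asymptotic covering radius
is for fixed degrees. It would also be interesting to remove the factor
$s^{-3}$ from Theorem~\ref{thm:extremal}.

\end{document}
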